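\documentclass[aps,prb,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\erf}{erf}
\newcommand{\Qr}{Q^{-1}_{\rm rel}}
\begin{document}

\title{An area law for internal friction in glasses below $T_g$: an optimal bound on the share of relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hypersonic internal friction of strong glasses has a wide plateau below $T_g$. Dividing it between anharmonicity and thermally activated relaxation has so far required an assumed distribution of double wells or an assumed phonon lifetime. We prove an inequality valid for every distribution of barriers. Unless nearly symmetric wells are depleted, the relaxational hypersonic loss exceeds the ultrasonic loss by at most $cA/T$, where $A$ is the area under the ultrasonic loss curve between $0$ and $T$. The constant $c$ is explicit and asymptotically optimal. For the published ultrasonic curve of silica, continued to $T_g$, relaxation then supplies at most about 30\% of the plateau at $T_g$, and less than half after an allowance for errors. A condition on the asymmetries cannot be avoided: without one, double wells can imitate both the temperature and the frequency dependence of anharmonic damping.
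\end{abstract}
\maketitle

\section{Introduction}

Above about 10~K, two mechanisms compete in the damping of sound in glasses. One is thermally activated hopping in asymmetric double wells.\cite{Gilroy} The other is the anharmonic, or Akhiezer, coupling to thermal vibrations.\cite{Akhiezer,Fabian} The first accounts for the ultrasonic loss peaks. Their relative weight at the frequencies of Brillouin scattering is harder to establish.

On one side, gigahertz data on silica below room temperature have been described by relaxation alone.\cite{Tielburger,Wiedersich} If the asymmetries are uniformly distributed and the barrier density varies slowly, that density can be read from a temperature scan and used at other frequencies.\cite{Buchenau2001,Buchenau2022} The same approximation is familiar from $1/f$ noise.\cite{Dutta}

On the other side, Vacher, Courtens and Foret\cite{Vacher} fitted the sonic and ultrasonic data of silica with Gaussian cutoffs for both barriers and asymmetries. Extrapolating to 35~GHz, they found the anharmonic loss at room temperature to be nearly twice the relaxational one. This remains the reference analysis.\cite{Ruffle} It has been compared with picosecond acoustics\cite{Devos,Huynh} and extended to germania.\cite{Guimbretiere} Pelous and Levelut\cite{Pelous} showed that a plateau in $Q^{-1}(T)$ is common to strong glasses. In silica, $Q^{-1}=4.8\times10^{-3}$ at 33.6~GHz from room temperature to $T_g=1400$~K. They attributed the plateau to anharmonicity, using its shape and a rough estimate based on an assumed phonon lifetime.

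Each of these conclusions depends on a quantity that was chosen rather than measured. Here we ask how much hypersonic loss double wells can possibly produce, given their ultrasonic loss. The answer is an inequality that holds for arbitrary barriers and involves the asymmetries through a single number. The area under a loss peak, plotted against $1/T$, has long been used to relate relaxation strength to mean activation energy.\cite{Read} We know of no earlier rigorous bound of this kind on the loss at another frequency and temperature.

\section{Model and results}

We set $k_B=1$ and use the standard double-well model.\cite{Gilroy,Vacher} A defect has asymmetry $\Delta$, barriers $V\pm\Delta/2$, attempt time $\tau_0$ and deformation potential $\gamma$. Then
\begin{equation}
\Qr(\omega,T)=\frac1T\int d\mu\;\sech^2\!\frac{\Delta}{2T}\;D(\omega\tau),\qquad
\tau=\tau_0e^{V/T}\sech\frac{\Delta}{2T},\qquad D(x)=\frac{x}{1+x^2}.
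\label{model}
\end{equation}
Here $\mu$ is the density of defects weighted by $\gamma^2/\rho v^2$, with $\rho$ the mass density and $v$ the sound velocity. It is positive and independent of $T$. It need not be smooth or factorized. Both barriers of a double well are nonnegative, so
\begin{equation}
r\equiv|\Delta|/2V\le1 .
\label{wedge}
\end{equation}

At given $V$ and $\tau_0$, let $N(r)$ be the weight of the wells whose relative asymmetry is at most $r$. Let $\kappa\ge1$ be the smallest number such that, for all $V$ and $\tau_0$,
\begin{equation}
\frac{N(r_2)}{r_2}\le\kappa\,\frac{N(r_1)}{r_1}\qquad(0<r_1\le r_2\le1).
\label{kappa}
\end{equation}
Thus $\kappa$ measures the depletion of nearly symmetric wells. Every density that does not increase with $|\Delta|$ has $\kappa=1$. This includes flat and Gaussian distributions restricted to the range (\ref{wedge}), with any dependence of their width on $V$. The soft potential model with uniformly distributed coefficients and a common $\tau_0$ has $\kappa\le1.54$, as shown in Sec.~III.

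Let $\omega$ be the hypersonic and $\omega'$ the ultrasonic angular frequency. Write
\begin{equation}
\epsilon=\omega\tau_0,\qquad \epsilon'=\omega'\tau_0,\qquad L=\ln(1/\epsilon'),\qquad\Lambda=L+1-\ln2 .
\end{equation}
We need the functions $\gd x=\int_0^x\sech t\,dt$ and
\begin{equation}
G(\delta)=\int_0^\delta\Big(1+\frac{3x^2}{\Lambda^2}\Big)\sech x\,dx ,
\end{equation}
and, with $a=\epsilon e^y$ and $w=\sqrt{1+a^2}$,
\begin{equation}
k_0(y)=D(a),\qquad
k_1(y)=\frac1{ay}\Big[\arctan(\sinh y)-\frac1w\arctan\frac{\sinh y}{w}\Big],\qquad
h=\sup_{y>0}k_1(y).
\label{k}
\end{equation}
The experimental input is the area under the ultrasonic loss curve,
\begin{equation}
A(T)=\int_0^TQ^{-1}(\omega',T')\,dT' .
\end{equation}
The total measured loss can be used here, since other mechanisms only add to it.

\medskip\noindent\textbf{Theorem 1 (area law).} \emph{Let $\omega\ge17\omega'$ and $L\ge3$. For every distribution of barriers and every temperature,}
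\begin{equation}
\Qr(\omega,T)\le\kappa\Big[Q^{-1}(\omega',T)+c\,\frac{A(T)}{T}\Big],
\label{area}
\end{equation}
\emph{where}
\begin{equation}
c=\Lambda^2\max\Big\{\frac{h}{\tanh(L/2)\,G(L/2)},\ \frac{3}{2L\gd(2L/3)}\Big\}.
\label{c}
\end{equation}
\emph{If $\tau_0$ is distributed, $c$ is replaced by its supremum over the attempt times present. For fixed $\epsilon<1$ and large $L$,}
\begin{equation}
c=\frac2\pi\,hL^2\,[1+O(1/L)] .
\label{asym}
\end{equation}
\emph{The smallest constant valid for all distributions with $\kappa=1$ has the same expansion.}
\medskip

Comparing the two frequencies at the same temperature gives only $\Qr(\omega,T)\le(\omega/\omega')Q^{-1}(\omega',T)$. An Akhiezer loss, being proportional to frequency, obeys that inequality too, so it cannot separate the mechanisms. In Eq.~(\ref{area}) the ratio $\omega/\omega'$ is replaced by a squared logarithm. Once the ultrasonic peak has been passed and $A$ has levelled off, the bound falls as $1/T$.

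The shape of the ultrasonic curve gives more information than its area. For $j=0,1$ define
\begin{equation}
B_j=\frac{2L^{j+1}}{\pi T}\int_0^{T/3}k_j\Big(\frac{LT'}{T}\Big)\,\Qr(\omega',T')\,dT' .
\end{equation}

\noindent\textbf{Theorem 2 (range of possible extrapolations).} \emph{Fix $\epsilon$ and $0<y_-<y_+$. Let the wells have a common $\tau_0$ and barriers in the range $y_-\le V/T\le y_+$. For large $L$, uniformly in the distribution,}
\begin{equation}
[1-O(1/L)]\,B_0\le\Qr(\omega,T)\le\kappa\,[1+O(1/L)]\,B_1 .
\label{range}
\end{equation}
\emph{For every such distribution of barriers, and to the same accuracy, symmetric wells attain the lower bound and uniformly distributed $r$ attains the upper bound with $\kappa=1$.}
\medskip

The two bounds differ by a factor of order $L$. This is the freedom that a choice of asymmetry distribution leaves in an extrapolation to Brillouin frequencies. The next result shows that a plateau alone does not identify the mechanism, and that both conditions on the asymmetries are needed.

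\medskip\noindent\textbf{Theorem 3 (relaxational plateaus).} \emph{(a) There are distributions with $\kappa=1$ for which $\Qr$ is exactly independent of $T$. (b) There are distributions with $\kappa=\infty$ for which, in addition, $\Qr/\omega$ has a finite positive limit as $\omega\to0$. (c) If either Eq.~(\ref{wedge}) or the finiteness of $\kappa$ is given up, the coefficient of $A/T$ in any bound of the form (\ref{area}) must grow at least as $1/\omega'$ when $\omega'\to0$.}
\medskip

Table~\ref{tab} applies Theorem~1 to silica with $\kappa=1$. The published 207~MHz curve,\cite{Vacher} continued to $T_g$, has the area $A=0.22$~K. A more cautious value, explained in Sec.~III, is 0.34~K. The constant $c$ changes little over a decade of attempt times. In every case relaxation supplies less than half of the plateau at $T_g$.

\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
$\tau_0$ (ps)&$L$&$h$&$c$&\quad share for $A=0.22$ K\quad&\quad share for $A=0.34$ K\\
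\hline
0.1&\ 8.95\ &\ 0.119\ &\ 9.2\ &30\%&46\%\\
0.2&8.25&0.146&8.5&28\%&43\%\\
0.63&7.11&0.238&7.9&26\%&40\%\\
1.0&6.64&0.307&9.0&30\%&46\%\\
\hline\hline
\end{tabular}
\caption{\label{tab}Upper bound on the relaxational share of the plateau of silica at $T_g=1400$~K, for frequencies of 33.6~GHz and 207~MHz. The share is $cA/T_g$ divided by $4.8\times10^{-3}$. The first term of Eq.~(\ref{area}) adds less than one percentage point. The first three attempt times are those of Refs.~\onlinecite{Buchenau2022}, \onlinecite{Wiedersich} and \onlinecite{Vacher}.}
\end{table}

\section{Discussion}

We first treat relaxation and prove the theorems, then turn to the anharmonic remainder. The idea is that each well active at hypersonic frequency is seen in the ultrasonic scan near $T'=V/L$, provided its asymmetry is below about $T'$. By Eqs.~(\ref{wedge}) and (\ref{kappa}), a fraction of order at least $1/(\kappa L)$ of the wells meets this requirement. Each of them adds to the area an amount of order $1/L$ per unit weight.

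\medskip\noindent\emph{Reduction to one barrier and to $\kappa=1$.} Put
\begin{equation}
f(u,a)=\sech^2\!u\;D(a\sech u)=\frac{a}{\cosh u\,(\cosh^2u+a^2)} .
\end{equation}
Since $-\partial_u\ln f=\tanh u\,[1+2\cosh^2u/(\cosh^2u+a^2)]$, we have for $u\ge0$ and every $a>0$
\begin{equation}
\tanh u\le-\partial_u\ln f\le3\tanh u .
\label{log}
\end{equation}
The substitution $t=\sinh u$ gives $\int_0^1f(ry,\epsilon e^y)\,dr=k_1(y)$.

Write $d\mu=dm(V,\tau_0)\,dN(r)$ and $y=V/T$, and set $N(r)=N(1)$ for $r>1$. Then $T\Qr(\omega,T)=\int dm\,F(y,\epsilon)$, where
\begin{equation}
F(y,\epsilon)=\int f(ry,\epsilon e^y)\,dN(r)=\int_0^\infty N(u/y)\,[-\partial_uf(u,\epsilon e^y)]\,du .
\label{F}
\end{equation}
The change of variable $z=V/T'$ gives
\begin{equation}
A(T)\ge\int dm\,I(y),\qquad I(y)=\int_y^\infty F(z,\epsilon')\,\frac{dz}{z}.
\end{equation}

Define $\tilde N(r)=\sup_{t\ge1}N(tr)/t$. This function is nondecreasing, is constant for $r\ge1$, and has $\tilde N(r)/r$ nonincreasing. By Eq.~(\ref{kappa}), $N\le\tilde N\le\kappa N$. The last form of Eq.~(\ref{F}) then gives $F\le\tilde F\le\kappa F$ at all frequencies and temperatures. It therefore suffices to prove the upper bounds when $N(r)/r$ is nonincreasing, which we now assume. We shall use a variant of the classical single-crossing argument.\cite{Karlin}

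\medskip\noindent\textbf{Lemma.} \emph{Let $p>0$ and $s$ be continuous and nonincreasing on $[0,1]$. If $\int_0^1ps\,dr\ge0$, then $\int ps\,dN\ge0$.}

\smallskip\noindent\emph{Proof.} This is clear if $s(1)\ge0$. Otherwise $s(r_*)=0$ for some $r_*\in(0,1)$. Put $n=N(r_*)/r_*$. On $[0,r_*]$ the product $ps$ decreases to zero and $N(r)\ge nr$. Integration by parts gives $\int ps\,dN\ge n\int ps\,dr$ on this interval. On $(r_*,1]$ we have $ps\le0$ and $dN\le[N(r)/r]\,dr\le n\,dr$, so the same inequality holds there. Adding the two proves the claim. $\square$

\medskip\noindent\emph{A lower bound on the area.} Let $y\le z_0<L$ and $M(z_0)=z_0\int\sech^2(rz_0)\,dN$. We claim that
\begin{equation}
I(y)\ge\Lambda^{-2}\,G(L-z_0)\,M(z_0).
\label{low}
\end{equation}
For $z\ge z_0$ we have $N(u/z)\ge(z_0/z)N(u/z_0)$. Insert this in Eq.~(\ref{F}) and use $D(x)=\frac12\sech(\ln x)$. With $\ell=L+\ln\cosh(rz_0)$, the result is
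\begin{equation}
I(y)\ge z_0\int dN\,\sech^2(rz_0)\int_{z_0}^\infty\frac{\sech(z-\ell)}{2z^2}\,dz .
\end{equation}
Since $\ell\ge L$, the inner range contains the interval $|z-\ell|\le L-z_0$. On this interval pair the points $z=\ell\pm x$ and use
\[
\tfrac12[(\ell+x)^{-2}+(\ell-x)^{-2}]\ge\ell^{-2}+3x^2\ell^{-4}.
\]
The inner integral is then at least
\[
\Psi(\ell)=\int_0^{L-z_0}(\ell^{-2}+3x^2\ell^{-4})\sech x\,dx ,
\]
which is convex and decreasing in $\ell$.

The function $\sech^2u\,(1-\ln2-\ln\cosh u)$ has zero integral on $(0,\infty)$ and changes sign once, from positive to negative. Its integral up to $z_0$ is therefore nonnegative. The Lemma, with $p=\sech^2(rz_0)$ and $s=\Lambda-\ell$, shows that the mean of $\ell$ with weight $p\,dN$ is at most $\Lambda$. By Jensen's inequality the mean of $\Psi(\ell)$ is at least $\Psi(\Lambda)=G(L-z_0)/\Lambda^2$. This proves Eq.~(\ref{low}).

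\medskip\noindent\emph{Proof of the inequality in Theorem 1.} It is enough to show $F(y,\epsilon)\le F(y,\epsilon')+cI(y)$ for all $y>0$ and to integrate over $m$. There are three ranges of barriers. Throughout, $a=\epsilon e^y$.

(i) Let $y\le L/3$. Take $z_0=L/2$ and
\[
p=f(ry,a),\qquad s=\frac{z_0k_1(y)}{\tanh z_0}\,\frac{\sech^2(rz_0)}{p}-1 .
\]
Then $\int_0^1ps\,dr=0$. By Eq.~(\ref{log}), the logarithmic derivative of $s+1$ is at most $3y\tanh(ry)-2z_0\tanh(rz_0)\le0$. The Lemma and Eq.~(\ref{low}) give
\[
F(y,\epsilon)\le\frac{k_1(y)\,M(z_0)}{\tanh z_0}\le\frac{\Lambda^2h}{\tanh(L/2)\,G(L/2)}\,I(y)\le cI(y).
\]

(ii) Let $L/3\le y\le L-1$. From $D\le\frac12$ we get $F(y,\epsilon)\le M(y)/2y$. Equation~(\ref{low}) with $z_0=y$, together with $G\ge\gd$, gives
\[
F(y,\epsilon)\le\frac{\Lambda^2}{2y\gd(L-y)}\,I(y).
\]
The function $y\gd(L-y)$ is concave, so its minimum lies at an end of the range. For $L\ge3$ we have $(L-1)\gd1>\pi L/6>(L/3)\gd(2L/3)$. The minimum is thus at $y=L/3$, and again $F(y,\epsilon)\le cI(y)$.

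(iii) Let $y\ge L-1$, so that $a'=\epsilon'e^y\ge1/e$. With $S=\sech(ry)$ we have $f(ry,a)\le S/a$ and $f(ry,a')\ge S^3D(a')$. Moreover $\int_0^1S(2S^2-1)\,dr=y^{-1}\sech y\tanh y>0$. The Lemma therefore gives $\int S\,dN\le2\int S^3dN$, and
\[
F(y,\epsilon)\le\frac{2F(y,\epsilon')}{aD(a')}=\frac{2\omega'}{\omega}\Big(1+\frac1{a'^2}\Big)F(y,\epsilon')\le F(y,\epsilon'),
\]
because $2(1+e^2)<17$. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} We have $TB_j=\int dm\int E_j\,dN$, where
\begin{equation}
E_j(r)=\frac{2L^{j+1}}{\pi}\int_{3y}^\infty k_j(Ly/z)\,f(rz,\epsilon'e^z)\,\frac{dz}{z}.
\end{equation}
Let $p=f(ry,a)$. For $z\ge3y$, Eq.~(\ref{log}) shows that $f(rz,\epsilon'e^z)/p$ is nonincreasing in $r$. Hence $E_j/p$ is nonincreasing. With $\bar E_1=\int_0^1E_1\,dr$, it follows that
\begin{equation}
\frac{k_0(y)}{E_0(0)}\int E_0\,dN\le F(y,\epsilon)\le\frac{k_1(y)}{\bar E_1}\int E_1\,dN .
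\label{exact}
\end{equation}
The left inequality holds pointwise in $r$, and so for any $N$ at all. The right one is the Lemma with $s=k_1(y)E_1/(\bar E_1p)-1$. They are equalities for symmetric wells and for $N(r)=r$, respectively.

It remains to show that both prefactors are $1+O(1/L)$. With $\phi_j(t)=t^{j+1}k_j(ty)$,
\begin{align}
E_0(0)&=\frac1\pi\int_{3y}^\infty dz\,\phi_0(L/z)\,\sech(z-L),\\
\bar E_1&=\frac1\pi\int_{3y}^\infty dz\,\phi_1(L/z)\int_0^zdu\,\sech^2u\;\sech(z-L-\ln\cosh u).
\label{E1}
\end{align}
In the range $z<L/2$ we have $f\le\epsilon'e^z\le e^{-L/2}$ and $k_j\le\frac12$. This range contributes $O(L^2e^{-L/2}\ln L)$.

The rest is an average of $\phi_j(L/z)$ with $z=L+x+j\ln\cosh u$. Here $x$ has the probability density $\pi^{-1}\sech x$, and $u>0$ has the density $\sech^2u$. The excluded set, where $z<L/2$ or $u>z$, has probability $O(e^{-L/2})$. Elsewhere $|L/z-1|\le2|z-L|/L$, and the mean of $|z-L|$ is finite and independent of $L$. Uniformly for $y_-\le y\le y_+$, the function $\phi_j$ is Lipschitz on $[0,2]$ and $\phi_j(1)=k_j(y)$ is bounded away from zero. The two integrals therefore equal $k_j(y)[1+O(1/L)]$. Integrating Eq.~(\ref{exact}) over $m$ completes the proof. $\square$

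\medskip\noindent\emph{Optimality of $c$.} Equation~(\ref{asym}) follows from Eq.~(\ref{c}), because $G(L/2)=\pi/2+O(L^{-2})$. For $\epsilon<1$, the function $k_1$ increases near $y=0$ and vanishes at infinity, so it equals $h$ at some $y_*>0$. Take a single barrier $V=y_*T$ with $N(r)=r$, and no other source of loss. Then $F(y_*,\epsilon)=h$ and $F(y_*,\epsilon')\le e^{y_*-L}$. The estimate of Eq.~(\ref{E1}), with $\phi_1(t)$ replaced by $t^2$ and lower limit $y_*$, gives $I(y_*)=(\pi/2L^2)[1+O(1/L)]$. Every admissible constant is thus at least $(2/\pi)hL^2[1-O(1/L)]$. $\square$

\medskip\noindent\emph{Proof of Theorem 3.} Take one attempt time, $dm\propto dV$, and the same $N$ for all $V$. Then $\Qr\propto\int_0^\infty F(y,\epsilon)\,dy$. This converges, since $f\le1/a$, and does not contain $T$. The choice $N(r)=r$ proves (a).

Now give all wells the same relative asymmetry $r_0$, with $\frac13<r_0<1$. By monotone convergence,
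\begin{equation}
\lim_{\epsilon\to0}\frac1\epsilon\int_0^\infty F(y,\epsilon)\,dy=\int_0^\infty e^y\sech^3(r_0y)\,dy<\infty .
\end{equation}
This proves (b). Here $A/T=\Qr(\omega',T)=O(\omega')$ while $\Qr(\omega,T)$ is fixed, which proves (c) for $\kappa=\infty$.

Finally, take a single $V$ and a flat distribution of all $\Delta>0$, ignoring Eq.~(\ref{wedge}). Then
\begin{equation}
\Qr\propto2\int_0^\infty f(u,a)\,du=\frac\pi a\Big(1-\frac1{\sqrt{1+a^2}}\Big).
\label{flat}
\end{equation}
As $T\to\infty$ we have $a\to\omega\tau_0$. So $\Qr(\omega,T)$ tends to a positive constant, while $\Qr(\omega',T)$ and $A/T$ tend to a value of order $\omega'$. This proves the rest of (c). $\square$

\medskip
Equation~(\ref{flat}) explains why the usual flat-asymmetry formula gives a plateau when continued to high temperature. For $T\gg V$, nearly all of its loss comes from $|\Delta|>2V$, where one barrier is negative. If $V$ in that formula is instead read as the smaller of the two barriers, the wells are admissible. A cutoff in $V$ then leaves only strongly asymmetric wells at large mean barrier, and $\kappa=\infty$.

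The soft potential model\cite{Buchenau2022} with uniformly distributed coefficients has no such depletion. Its double wells can be scaled to the form $U(x^4-2x^2+\eta x)$, with $0\le\eta\le\eta_c=8/(3\sqrt3)$. The position $x_s$ of the maximum increases with $\eta$, and the distance $\xi=(4-3x_s^2)^{1/2}$ between the minima decreases. We have $\Delta=U\int_0^\eta\xi\,d\eta$ and $V=Ub(\eta)$, where $b(0)=1$ and $b'=3x_s/2\ge0$. Hence $r/\eta$ decreases from $1$ to $1/\eta_c$. Uniform linear and quadratic coefficients, with $\gamma$ proportional to the distance between the wells, give
\[
d\mu\propto\xi^2U^{3/4}\,dU\,d\eta=\xi^2b^{-7/4}\,V^{3/4}\,dV\,d\eta .
\]
At fixed $V$ this density decreases with $\eta$, and so does $N/\eta$. It follows that $\kappa\le\eta_c<1.54$.

\medskip\noindent\emph{The anharmonic remainder in silica.} We take the 207~MHz curve from Eq.~(9a) of Ref.~\onlinecite{Vacher}:
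\begin{equation}
Q^{-1}(\omega',T')=\frac{\mathcal C}{T'}\erf\!\Big(\frac{\sqrt2\,T'}{\Delta_C}\Big)\int_0^\infty g(V)\,D(\omega'\tau_0e^{V/T'})\,dV,\qquad
g(V)=\Big(\frac V{V_0}\Big)^{-1/4}e^{-V^2/2V_0^2}.
\label{fit}
\end{equation}
The parameters are $V_0=659$~K, $V_0/\Delta_C=8.2$, $\tau_0=10^{-12.2}$~s and $\mathcal C=1.4\times10^{-3}$. We use this formula only to represent the ultrasonic curve. We do not assume that its distribution of wells is the true one. With $L=7.11$, its area is
\begin{equation}
A(T_g)=\mathcal C\int_0^\infty dV\,g(V)\int_{V/T_g}^\infty\erf\!\Big(\frac{\sqrt2\,V}{z\Delta_C}\Big)\frac{\sech(z-L)}{2z}\,dz .
\end{equation}
Here $\int g\,dV=2^{-5/8}\Gamma(3/8)V_0=1013$~K. Without the error function, the inner integral is close to 0.24 for the relevant barriers, which gives 0.34~K. The $g$-weighted mean of the error function is 0.72, 0.65 and 0.58 at $z=L-2$, $L$ and $L+2$. Including it, the trapezoidal rule with unit step in $z$ gives $A=0.22$~K.

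We keep 0.34~K as the cautious value. It accommodates the largest amplitude found for any curve in Ref.~\onlinecite{Vacher}, $\mathcal C=1.8\times10^{-3}$, together with an unfitted background of $3.5\times10^{-5}$ at all temperatures. That background exceeds the whole Brillouin plateau scaled linearly to 207~MHz.

For $\kappa=1$ and $\tau_0=0.63$~ps, the two values of $A$ give $cA\approx1.75$~K and 2.7~K. Relaxation then supplies less than half of the plateau above about 740~K and 1140~K, respectively. If the remainder is assigned to anharmonicity, as in Refs.~\onlinecite{Vacher} and \onlinecite{Pelous}, we obtain
\begin{equation}
Q^{-1}_{\rm anh}(T_g)\ge3.5\times10^{-3}\quad(A=0.22\ {\rm K}),\qquad
Q^{-1}_{\rm anh}(T_g)\ge2.8\times10^{-3}\quad(A=0.34\ {\rm K}).
\end{equation}
No Gr\"uneisen parameter or phonon lifetime enters these bounds. At room temperature $cA/T$ exceeds the measured loss, so the area law does not decide the question there.

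\medskip\noindent\emph{Dependence on the assumptions.} The theorems are exact within Eq.~(\ref{model}). The figures for silica are conditional in three ways.

First, Eq.~(\ref{fit}) was adjusted to the low-temperature peak, and we have continued it to $T_g$. A second population of wells with high barriers would increase $A$. For relaxation to explain the whole plateau, $A$ would have to reach about 0.8~K. The 207~MHz loss would then have to average about $5\times10^{-4}$ between room temperature and $T_g$, ten times the value of Eq.~(\ref{fit}) at 300~K. A single ultrasonic scan can test this.

Second, $\kappa$ has not been measured. Simulations of silica find a roughly flat distribution of asymmetries, but also a correlation between asymmetry and barrier.\cite{Reinisch} For $A=0.22$~K, a purely relaxational plateau would require $\kappa>3$ for every entry of Table~\ref{tab}. By Theorem~3, some information of this kind is indispensable.

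Third, Eq.~(\ref{model}) describes independent classical wells in a frozen structure. It omits connected networks of minima.\cite{Blaber} It also omits tunneling below about 10~K, a range that holds about 2\% of the area of Eq.~(\ref{fit}). Finally, it uses the Arrhenius law even for $V<T$. The $1/T$ decay does not depend on this last point. Whatever the relaxation times at the temperature $T$, we have $F\le N(1)/2$. For $\kappa=1$, the inequality $N(r)\ge rN(1)$ gives $M(z_0)\ge N(1)\tanh z_0$. Equation~(\ref{low}) with $z_0=L/2$ then yields the area law for wells with $V\le LT/2$, with $h$ replaced by $\frac12$. This argument uses the Arrhenius law only where $V/T'\ge L/2$.

\section{Conclusion}

Within the double-well model, the hypersonic loss due to relaxation is bounded through the area under one ultrasonic loss curve. The bound holds for every distribution of barriers, and its constant is asymptotically optimal. Unless nearly symmetric wells are depleted, a relaxational plateau at Brillouin frequencies requires a temperature-averaged ultrasonic loss that is smaller only by a squared logarithm. The flatness of $Q^{-1}(T)$ is not by itself evidence of anharmonicity. It becomes evidence when the ultrasonic area is small.

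In silica the published ultrasonic peak is too small to sustain the plateau. Under the stated conditions, anharmonicity dominates near $T_g$ whatever the distribution of barriers. We have not evaluated the bound for other glasses, strong or fragile. For each of them it requires one ultrasonic scan and a rough value of the attempt time.

\end{document}
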